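\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rey}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short way from measure-valued to weak solutions of the monoatomic gas equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
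\maketitle

\begin{abstract}
Gallenm\"uller and Wiedemann found sufficient conditions, chiefly a Jensen-type inequality, for a measure-valued solution of the monoatomic gas equations to be generated by weak solutions. We give a short and self-contained proof of their theorem and of its energy admissible version. Truncation is reduced to one mollification with variable radius, and convex integration is carried out only once, with explicit waves. The argument does not need their two additional assumptions on the energy density. We conclude by showing that a change of mollifier also closes the gap between their sufficient and their necessary conditions.
\end{abstract}

\section{Introduction}

Every uniformly bounded sequence of weak solutions to a system of conservation laws has a subsequence that generates a measure-valued solution. This paper concerns the converse question for the isentropic Euler system
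\begin{equation}\label{eq:euler}
\begin{aligned}
\partial_t\rho+\diverg m&=0,\\
\partial_tm+\diverg\Big(\frac{m\otimes m}{\rho}\Big)+\nabla\rho^\gamma&=0
\end{aligned}
\end{equation}
on $\Omega=(0,T)\times\T^d$. Here $d\geq2$, and $\gamma=1+\frac2d$ is the exponent of a monoatomic gas. The \textit{energy density} is $e(\rho,m)=\frac{|m|^2}{2\rho}+\frac d2\rho^\gamma$. A solution is \textit{admissible} if at almost every time its total energy is at most that of its initial data.

Measure-valued solutions of the incompressible and compressible Euler equations go back to DiPerna and Majda \cite{DM87} and to Neustupa \cite{N93}. In the incompressible case all of them are generated by weak solutions, as Sz\'ekelyhidi and Wiedemann \cite{SW12} showed using the convex integration of De Lellis and Sz\'ekelyhidi \cite{DLSz9,DLSz10}. For \eqref{eq:euler} this fails \cite{CFKW17,GW21}, the obstruction being a Jensen inequality of the kind studied in \cite{KP91,FM99}. Gallenm\"uller and Wiedemann \cite{GW23} then proved that a truncated form of this inequality is essentially sufficient. We reprove their two main theorems in the following form. The notation is explained in Sections \ref{sect:prelim}--\ref{sect:solutions}.

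\begin{theo}\label{theo:one}
Let $\B$ be a homogeneous second order operator with constant coefficients and $\A\B=0$, where $\A$ is the relaxed Euler operator. Let $\nu$ be a measure-valued solution of \eqref{eq:euler} with initial data $(\rho_0,m_0)\in L^\infty(\T^d)$, and let $\bar z$ be the barycenter of its lift $\tilde\nu$. Assume that for some $\eta,R>0$:
\begin{itemize}
\item $\supp\nu_y\subset\{\rho\geq\eta\}$ for a.e.~$y\in\Omega$.
\item $\langle\tilde\nu_y,f\rangle\geq Q^R_\B f(\bar z(y))$ for a.e.~$y\in\Omega$ and all Lipschitz functions $f$.
\item $\bar z\in L^\infty(\Omega)$.
\end{itemize}
Then there are uniformly bounded weak solutions $(\rho_j,m_j)$ with $\rho_j\geq\eta/2$ which generate $\nu$, and whose initial data $(\rho_j^0,m_j^0)$ converge to $(\rho_0,m_0)$ weakly* in $L^\infty(\T^d)$.
\end{theo}

\begin{theo}\label{theo:two}
If in addition $\nu$ is admissible, then the $(\rho_j,m_j)$ can be taken admissible and such that
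\[
\|\rho_j^0-\rho_0\|_{L^\gamma(\T^d)}\leq\frac1j,\qquad \|m_j^0-m_0\|_{L^2(\T^d)}\leq\frac1j.
\]
\end{theo}

\begin{rem}
These statements contain Theorems 1.1 and 1.2 of \cite{GW23}. There $\B$ is the second order potential $\B_E$ from \cite{G21}, and the Jensen inequality is required for all continuous $f$. The barycenter is assumed to have the form $\sigma+\B_Ew$ with $\sigma\in C(\overline\Omega)$ and $w\in W^{2,\infty}(\Omega)$, so it is bounded. In the admissible case \cite{GW23} also assumes that $e$ is constant on each $\supp\nu_y$ and that $y\mapsto\langle\nu_y,e\rangle$ is continuous. We need neither assumption.
\end{rem}

The proof in \cite{GW23}, which is the only one known to us, begins with a characterization theorem for Young measures. It then applies the truncation theory of \cite{G21} to a family of convex sets varying in space and time, mollifies, performs a convex integration at $t=0$, and invokes the convex integration theorem of \cite{DSW23}. Our proof uses only textbook real analysis. Let us describe its four ingredients and where they come from.

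First, the Jensen inequality has to be turned into oscillations that stay near a fixed convex set. The truncation theorem behind this is due to M\"uller \cite{M99} for gradients and to Gallenm\"uller \cite{G21} for second order operators. Their proofs mollify with variable radius inside suitable balls and iterate infinitely often. We mollify once, with a radius proportional to the distance from the set where a maximal function is small. That set is borrowed from Lipschitz truncation \cite{AF84,Z92}. The duality argument of \cite{KP91} is then needed only in finite dimensions.

Secondly, we superimpose these oscillations on the mollified barycenter, after tilting them slightly in space-time. The tilt plays the role of the shifted grid in \cite{DLSz10}. It makes the oscillations average out on every time slice, so they hardly affect the total energy.

Thirdly, we pass to exact solutions. This step is known \cite{DLSz10,Mar21,CVY21,DSW23}, but since we need the energy identity only almost everywhere, it has a short proof, which we include. It is an $L^2$ iteration in the manner of \cite{DLSz9}. The waves point in the direction used in \cite[Lemma 3]{DLSz10} to identify extreme points.

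Finally, we obtain admissibility by restarting the solution at a generic small time. This device is due to Chen, Vasseur and Yu \cite{CVY21}, who used it to show that wild initial data are dense; see \cite{BM26} for recent progress on that problem. Convergence of the initial data then follows from the equations and the convexity of $e$.

Section \ref{sect:prelim} fixes notation and introduces the tilted oscillations. Section \ref{sect:truncation} treats truncation, and Section \ref{sect:solutions} the notions of solution. Both theorems are proved in Section \ref{sect:proof}. Section \ref{sect:necessary} is a supplement, not needed for these proofs, in which the constant $R$ is removed.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}

We write $n=d+1$, $y=(t,x)$ and $\T^d=\R^d/\Z^d$. The operators $\nabla$, $\diverg$ and $\Delta$ act on $x$, while $D$ is the full derivative. The state space $V$ consists of the triples $z=(\rho,m,S)$ with $\rho\in\R$, $m\in\R^d$ and $S$ a symmetric $(d\times d)$-matrix. In the variables of \cite{GW23} one has $S=M+QI$. We fix an even mollifier $\phi\geq0$ on $\R^n$ which is positive exactly on the open ball $B_{1/2}$. For any kernel $\Psi$ we put $\Psi_s=s^{-n}\Psi(\cdot/s)$.

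A Young measure is a weakly* measurable family $(\mu_y)_{y\in\Omega}$ of probability measures. A uniformly bounded sequence $(z_j)$ \textit{generates} $\mu$ if
\begin{equation}\label{eq:generate}
\int_\Omega f(y,z_j(y))\dd y\to\int_\Omega\langle\mu_y,f(y,\cdot)\rangle\dd y
\end{equation}
whenever $f(y,z)=\varphi(y)g(z)$ with $\varphi\in L^1(\Omega)$ and $g$ continuous. By density it is enough to check this for a fixed sequence $f_1,f_2,\dots$ of smooth compactly supported products. We normalize them so that every vector $(f_1,\dots,f_j)$ is $1$-Lipschitz and bounded by $1$.

Uniformly bounded perturbations that tend to zero in $L^1$ do not change the generated measure. Neither do time shifts by $\tau_j\to0$, since translations are continuous in $L^1$.

\subsection{Homogeneous Differential Operators}

Throughout, $\B=\sum_{|\alpha|=2}B^\alpha D^\alpha$ has constant coefficients and maps vector-valued functions on $\R^n$ to $V$-valued ones. For $k\in\N$ define
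\[
\Phi_k\colon\R\times\T^d\to\T^n,\qquad\Phi_k(t,x)=(k^2t+kx_1,\,k^2x).
\]

\begin{lem}\label{lem:tilt}
The following hold as $k\to\infty$.
\begin{enumerate}
\item[(i)] If $\chi\in C_c^\infty(\Omega)$ and $w\in C^\infty(\T^n)$, then $\B(k^{-4}\chi\,w\circ\Phi_k)=\chi\,(\B w)\circ\Phi_k+O(1/k)$ uniformly.
\item[(ii)] If $H\in C([0,T']\times\T^d\times\T^n)$, then uniformly in $t\in[0,T']$
\[
\int_{\T^d}H(t,x,\Phi_k(t,x))\dd x\to\int_{\T^d}\int_{\T^n}H(t,x,\theta)\dd\theta\dd x.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the chain rule, since $k^{-2}D\Phi_k=I+O(1/k)$. For (ii) it suffices, by the Stone--Weierstrass theorem, to consider $H=h(t)\exp(2\pi i(p\cdot x+q\cdot\theta))$ with $p\in\Z^d$ and $q=(q_0,q')\in\Z\times\Z^d$. If $q=0$, the two sides agree. If $q\neq0$, the spatial frequency $p+k(q_0,0,\dots,0)+k^2q'$ is nonzero for large $k$, and both sides vanish.
\end{proof}

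\section{A truncation lemma in the spirit of M\"uller--Zhang}\label{sect:truncation}

The \textit{truncated quasiconvex envelope} of $f\in C(V)$, introduced in \cite{GW23}, is
\[
Q^R_\B f(z)=\inf\Big\{\int_{(0,1)^n}f(z+\B w)\dd y\,:\,w\in C_c^\infty((0,1)^n),\ \|D^2w\|_{L^\infty}\leq R\Big\}.
\]
We regard the competitors $w$ as functions on $\T^n$. The next lemma moves their oscillations close to a given convex set.

\begin{lem}\label{lem:truncation}
Let $K\subset V$ be compact and convex with $0\in K$, and let $R,\eps>0$. There is $L>0$ such that for every $w\in C^\infty(\T^n)$ with $\|D^2w\|_{L^\infty}\leq R$ one can find $\tilde w\in C^\infty(\T^n)$ with
\[
\dist(\B\tilde w,K)\leq\eps\ \text{ on }\T^n,\qquad\int_{\T^n}|\B\tilde w-\B w|\dd y\leq\eps+L\int_{\T^n}\dist(\B w,K)\dd y.
\]
\end{lem}

\begin{proof}
We work with periodic functions on $\R^n$. Constants $C$ depend only on $n$, $\phi$ and $\B$. Let $g=\dist(\B w,K)$ and $\delta\in(0,1)$. Let $F$ be the closed periodic set of points $y$ such that $g$ has mean at most $\delta^{n+1}$ on every ball centered at $y$. By the Hardy--Littlewood maximal inequality,
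\begin{equation}\label{eq:maximal}
|\T^n\setminus F|\leq C\delta^{-n-1}\int_{\T^n}g\dd y.
\end{equation}
If $F$ is empty, take $\tilde w=0$ and go to Step 3.

\medskip\noindent\textbf{Step 1: The radius.}
For $h>0$ put $\ell=h+\dist(\cdot,F)$. We use a regularized distance (cf.~\cite[Chapter VI]{St70}), namely the smooth periodic function
\[
s(y)=\delta\int_{\R^n}\ell(y')^{1-n}\phi\Big(\frac{y-y'}{\ell(y')}\Big)\dd y'.
\]
As $\ell$ is $1$-Lipschitz, the integrand vanishes unless $\frac23\ell(y)\leq\ell(y')\leq2\ell(y)$ and $|y-y'|\leq\ell(y)$. It is at least $\ell(y)^{1-n}/C$ when $|y-y'|\leq\ell(y)/4$. Hence
\begin{equation}\label{eq:radius}
\delta\ell/C\leq s\leq C\delta\ell,\qquad|Ds|+s|D^2s|\leq C\delta.
\end{equation}
If $r\geq s(y)$, then $B_r(y)$ lies in a ball of radius $r+\ell(y)\leq Cr/\delta$ centered in $F$. Therefore
\begin{equation}\label{eq:means}
\frac1{|B_r|}\int_{B_r(y)}g\leq C\delta\qquad\text{for all }y\text{ and all }r\geq s(y).
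\end{equation}

\medskip\noindent\textbf{Step 2: The mollification.}
Define
\[
\tilde w(y)=(\phi_{s(y)}*w)(y)=\int_{\R^n}w(y+s(y)\xi)\phi(\xi)\dd\xi.
\]
Differentiating twice gives $(\phi_{s(y)}*D^2w)(y)$, some terms bounded by $CR(|Ds|+|Ds|^2)$, and the term
\[
D^2s(y)\int_{\R^n}Dw(y+s(y)\xi)\,\xi\,\phi(\xi)\dd\xi.
\]
Since $\phi$ is even, we may subtract $Dw(y)$ from $Dw(y+s(y)\xi)$ in this integral. The last term is thus bounded by $CRs|D^2s|$. By \eqref{eq:radius} all these errors are at most $CR\delta$. In view of \eqref{eq:means} we can therefore fix $\delta$, independently of $w$ and $h$, such that for all $y$
\begin{equation}\label{eq:key}
|\B\tilde w(y)-(\phi_{s(y)}*\B w)(y)|\leq\frac\eps2,\qquad(\phi_{s(y)}*g)(y)\leq\frac\eps2.
\end{equation}
As $\dist(\cdot,K)$ is convex, Jensen's inequality gives $\dist(\B\tilde w,K)\leq\eps$. On $F$ we have $s\leq Ch$. So if $h$ is small enough, depending on $w$, then $|\B\tilde w-\B w|\leq\eps$ on $F$.

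\medskip\noindent\textbf{Step 3: The bad set.}
Outside $F$ we have $|\B\tilde w-\B w|\leq\eps+\diam K+g$. Integrating and using \eqref{eq:maximal} completes the proof.
\end{proof}

\begin{prop}\label{prop:local}
Let $\mu$ be a probability measure on a compact convex set $K\subset V$, with barycenter $\bar\mu$. Suppose that $\langle\mu,g\rangle\geq Q_\B^Rg(\bar\mu)$ for all Lipschitz $g\colon V\to\R$. Let $f\colon V\to\R^j$ be $1$-Lipschitz and $\eps>0$. Then there are finitely many $w_l\in C^\infty(\T^n)$ and weights $\lambda_l\geq0$ with sum $1$ such that
\[
\dist(\bar\mu+\B w_l,K)\leq\eps\ \text{ on }\T^n,\qquad\Big|\langle\mu,f\rangle-\sum_l\lambda_l\int_{\T^n}f(\bar\mu+\B w_l)\dd\theta\Big|\leq2\eps.
\]
\end{prop}

\begin{proof}
Let $\mathcal C\subset\R^j$ be the convex hull of the vectors $\int_{\T^n}f(\bar\mu+\B\tilde w)$, where $\tilde w\in C^\infty(\T^n)$ and $\dist(\bar\mu+\B\tilde w,K)\leq\eps$. Take $L$ from Lemma \ref{lem:truncation} for the set $K-\bar\mu$. For a unit vector $b\in\R^j$ put $g=b\cdot f+L\dist(\cdot,K)$. By the lemma, every competitor $w$ for $Q_\B^Rg(\bar\mu)$ satisfies
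\[
\int_{\T^n}g(\bar\mu+\B w)\dd\theta\geq\int_{\T^n}b\cdot f(\bar\mu+\B\tilde w)\dd\theta-\eps\geq\inf_{c\in\mathcal C}b\cdot c-\eps.
\]
Hence $b\cdot\langle\mu,f\rangle=\langle\mu,g\rangle\geq\inf_{c\in\mathcal C}b\cdot c-\eps$. Since $b$ is arbitrary and $\mathcal C$ is convex, this means $\dist(\langle\mu,f\rangle,\mathcal C)\leq\eps$.
\end{proof}

\section{Weak and Measure-Valued Solutions}\label{sect:solutions}

The \textit{relaxed Euler operator} is $\A z=(\partial_t\rho+\diverg m,\ \partial_tm+\diverg S)$. For $\rho>0$ the \textit{lifting map} and the \textit{Reynolds stress} are
\[
\Theta(\rho,m)=\Big(\rho,m,\frac{m\otimes m}\rho+\rho^\gamma I\Big),\qquad\Rey(z)=S-\frac{m\otimes m}\rho-\rho^\gamma I.
\]
Thus $\Rey$ vanishes exactly on the range of $\Theta$, and there $\tr S=2e(\rho,m)$. This identity is the reason for the choice of $\gamma$. For each $a\in\R^d$ the function $z\mapsto a\cdot\Rey(z)a$ is concave, so the set $\{\rho>0,\ \Rey\geq0\}$ is convex. We define the energy of a field $z$ by
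\[
\E[z](t)=\frac12\int_{\T^d}\tr S(t,x)\dd x.
\]

A field $z$ solves $\A z=0$ with initial data $u^0=(\rho_0,m_0)$ if
\begin{equation}\label{eq:weak}
\int_\Omega\big(\rho\partial_t\psi+m\cdot\nabla\psi+m\cdot\partial_t\varphi+S:\nabla\varphi\big)\dd y+\int_{\T^d}u^0\cdot(\psi,\varphi)(0,\cdot)\dd x=0
\end{equation}
for all $(\psi,\varphi)\in C_c^\infty([0,T)\times\T^d,\R\times\R^d)$.

A bounded pair $u=(\rho,m)$ is a \textit{weak solution} with data $u^0$ if $\Theta(u)$ satisfies \eqref{eq:weak}. In that case $u^0$ is the value at $t=0$ of the weakly continuous representative of $u$. A Young measure $\nu$ on $(0,\infty)\times\R^d$ has the \textit{lift} $\tilde\nu_y=\Theta_\#\nu_y$. It is a \textit{measure-valued solution} if the barycenter $\bar z(y)=\langle\tilde\nu_y,\mathrm{id}\rangle$ exists and satisfies \eqref{eq:weak}. Admissibility of $\nu$ means that
\[
\E[\bar z](t)=\int_{\T^d}\langle\nu_{(t,x)},e\rangle\dd x\leq\int_{\T^d}e(u^0)\dd x\qquad\text{for a.e. }t\in(0,T).
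\]

The following lemma spares us from tracking the initial data during the construction.

\begin{lem}\label{lem:data}
Let a measure-valued solution $\nu$ with data $u^0$ be generated by weak solutions $u_j$ with data $u_j^0$. Suppose all $u_j$ and $u_j^0$ take values in a compact convex set $P\subset(0,\infty)\times\R^d$. Then $u_j^0\to u^0$ weakly* in $L^\infty(\T^d)$. If moreover $\limsup_j\int e(u_j^0)\dd x\leq\int e(u^0)\dd x$, then $u_j^0\to u^0$ in $L^2(\T^d)$.
\end{lem}

\begin{proof}
Since $\Theta(u_j)\to\bar z$ weakly*, \eqref{eq:weak} shows that $u_j^0\to u^0$ in distributions, hence weakly*. In particular $u^0$ takes values in $P$. The second derivative of $e$ in the direction $(\rho',m')$ is $\rho^{-1}|m'-\rho'm/\rho|^2+\gamma\rho^{\gamma-2}\rho'^2$, so $e$ is uniformly convex on $P$. Thus, for some $c>0$,
\[
c\|u_j^0-u^0\|_{L^2}^2\leq\int_{\T^d}\big(e(u_j^0)-e(u^0)\big)\dd x-\int_{\T^d}De(u^0)\cdot(u_j^0-u^0)\dd x,
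\]
and the last integral tends to zero.
\end{proof}

\section{Proof of the main results}\label{sect:proof}

Let $\nu$ be as in Theorem \ref{theo:one}. There is $R'$ such that $\|\bar z\|_{L^\infty}+\|\B w\|_{L^\infty}\leq R'$ whenever $\|D^2w\|_{L^\infty}\leq R$. The Jensen inequality for $f=-\dist(\cdot,B_{R'})$ then reads $\langle\tilde\nu_y,f\rangle\geq0$. So almost every $\tilde\nu_y$ is supported in the compact convex set
\begin{equation}\label{eq:K}
K=\{z\in V:\ |z|\leq R',\ \rho\geq\eta,\ \Rey(z)\geq0\},
\end{equation}
and $\bar z\in K$ almost everywhere. Put $\bar\E=\esssup_t\E[\bar z](t)$. We first generate $\tilde\nu$ by solutions of the linear system.

\begin{prop}\label{prop:sub}
There are numbers $\sigma_j>0$ with $\sigma_j\to0$ and smooth fields $z_j$ on $[0,T+\sigma_j]\times\T^d$ which generate $\tilde\nu$ on $\Omega$ and satisfy
\[
\A z_j=0,\qquad\dist(z_j,K)\leq\frac4j,\qquad\E[z_j]\leq\bar\E+\frac1j.
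\]
\end{prop}

\begin{proof}
Fix $j$ and let $\eps=1/j$. With the test functions from Section \ref{sect:prelim}, put $f=(f_1,\dots,f_j)$ and $G(y)=\langle\tilde\nu_y,f(y,\cdot)\rangle$. To obtain generation it suffices to make the two sides of \eqref{eq:generate} differ by $O(\eps)$ for this $f$, with a constant depending only on $T$.

\medskip\noindent\textbf{Step 1: Smoothing the barycenter.}
For small $\sigma>0$ write $\phi_\sigma*\bar z=(\rho,m,S)$ and $\alpha=\frac{T-2\sigma}{T+\sigma}$, and set
\[
z^\sigma(t,x)=(\rho,\alpha m,\alpha^2S)(\sigma+\alpha t,x),\qquad t\in[0,T+\sigma].
\]
This field is smooth, $\A z^\sigma=0$, and $\E[z^\sigma]\leq\bar\E$. The mollification $\phi_\sigma*\bar z$ takes values in $K$. As $\sigma\to0$ we have $\alpha\to1$ and $z^\sigma\to\bar z$ in $L^1(\Omega)$. Fix $\sigma=\sigma_j<\eps$ such that $\dist(z^\sigma,K)\leq\eps$ everywhere, and $|z^\sigma-\bar z|<\eps$ outside a subset of $\Omega$ of measure less than $\eps$.

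\medskip\noindent\textbf{Step 2: Choosing the oscillations.}
The map $y\mapsto(y,\bar z(y),G(y))$ is bounded and measurable. Cut its range into finitely many Borel pieces of diameter at most $\eps$, and approximate their preimages from inside. This gives disjoint nonempty compact sets $A_i\subset\Omega$ which cover $\Omega$ up to measure $\eps$, and on each of which the map varies by at most $\eps$. We can arrange that at all points of these sets $|z^\sigma-\bar z|<\eps$, $\supp\tilde\nu_y\subset K$, and the Jensen inequality holds.

Pick $y_i\in A_i$ and put $\bar z_i=\bar z(y_i)$. Proposition \ref{prop:local}, applied to $\tilde\nu_{y_i}$ and $f(y_i,\cdot)$, gives potentials $w_{il}$ and weights $\lambda_{il}$. Choose disjoint compact sets $A_{il}\subset A_i$ with
\[
\sum_{i,l}\big||A_{il}|-\lambda_{il}|A_i|\big|\leq\eps.
\]
Then choose $\chi_{il}\in C_c^\infty(\Omega,[0,1])$ with disjoint supports, such that $\chi_{il}=1$ on $A_{il}$ and $|z^\sigma-\bar z_i|<2\eps$ on $\supp\chi_{il}$. Define
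\[
Z(y,\theta)=z^\sigma(y)+\sum_{i,l}\chi_{il}(y)\,\B w_{il}(\theta),\qquad\theta\in\T^n.
\]
The point $\bar z_i+\chi_{il}\B w_{il}$ is a convex combination of $\bar z_i\in K$ and $\bar z_i+\B w_{il}$, so it lies within $\eps$ of $K$. Also, $\B w_{il}$ has mean zero. Hence
\begin{equation}\label{eq:Z}
\dist(Z,K)\leq3\eps,\qquad\int_{\T^n}Z(y,\theta)\dd\theta=z^\sigma(y).
\end{equation}
Since $f$ is $1$-Lipschitz and bounded by $1$, our choices give
\begin{equation}\label{eq:moments}
\begin{aligned}
\int_\Omega\int_{\T^n}f(y,Z(y,\theta))\dd\theta\dd y&=\sum_{i,l}\lambda_{il}|A_i|\int_{\T^n}f(y_i,\bar z_i+\B w_{il})\dd\theta+O(\eps)\\
&=\sum_i|A_i|\,G(y_i)+O(\eps)=\int_\Omega G\dd y+O(\eps).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 3: Inserting the oscillations.}
Let
\[
z_j=z^\sigma+\sum_{i,l}\B\big(k^{-4}\chi_{il}\,w_{il}\circ\Phi_k\big).
\]
Then $\A z_j=0$, and $z_j(y)=Z(y,\Phi_k(y))+O(1/k)$ by Lemma \ref{lem:tilt}(i). Let $k\to\infty$. By Lemma \ref{lem:tilt}(ii) and \eqref{eq:Z}, $\E[z_j]$ tends to $\E[z^\sigma]$ uniformly in time, and $\int_\Omega f(y,z_j)\dd y$ tends to the left-hand side of \eqref{eq:moments}. So any sufficiently large $k$ will do.
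\end{proof}

Next we remove the Reynolds stress without changing the density or the energy.

\begin{prop}\label{prop:ci}
Let $U=(0,T')\times\T^d$. Let $z=(\rho,m,S)\in C^\infty(\overline U)$ satisfy $\A z=0$, $\rho>0$ and $\Rey(z)>0$ on $\overline U$. Then there is $m'\in L^\infty(U)$ with $\A\Theta(\rho,m')=0$ in the sense of distributions and
\[
2e(\rho,m')=\tr S\ \text{ a.e.},\qquad\int_U\frac{|m'-m|^2}{\rho}\dd y\leq2\int_U\tr\Rey(z)\dd y.
\]
\end{prop}

\begin{proof}
Let $X$ be the set of all $\tilde z=(\rho,\tilde m,\tilde S)\in C^\infty(\overline U)$ with the given density $\rho$ such that $\A\tilde z=0$, $\tr\tilde S=\tr S$ and $\Rey(\tilde z)>0$. It is bounded in $L^\infty$, because $\tilde S>0$ and $|\tilde m|^2\leq\rho\tr S$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(U,\rho^{-1}\mathrm dy)$. On $X$ we have
\[
0<J(\tilde z):=\int_U\tr\Rey(\tilde z)\dd y=\mathrm{const}-\|\tilde m\|^2.
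\]

\medskip\noindent\textbf{Claim:} There is $c>0$ such that for each $\tilde z\in X$ there is a sequence $(\tilde z_k)\subset X$ with $\tilde m_k\rightharpoonup\tilde m$ in $L^2$ and $\|\tilde m_k-\tilde m\|\geq cJ(\tilde z)$.

\medskip
Fix $y_0\in U$, and let $a$ be a unit eigenvector for the largest eigenvalue of $\Rey(\tilde z(y_0))$. Since $d\geq2$, we can write $(\tilde m/\rho)(y_0)=\alpha a+\beta b$ with a unit vector $b\perp a$. For
\[
\hat z=\big(0,\ a,\ \beta(a\otimes b+b\otimes a)\big)
\]
one computes
\[
\Rey(\tilde z(y_0)+s\hat z)=\Rey(\tilde z(y_0))-\Big(2\alpha s+\frac{s^2}{\rho(y_0)}\Big)a\otimes a.
\]
The eigenvalue belonging to $a$ is at least $\frac1d\tr\Rey(\tilde z(y_0))$. So this matrix is positive definite for $|s|\leq s_0:=c_0\tr\Rey(\tilde z(y_0))$, where $c_0>0$ depends only on $\min\rho$ and the bound for $X$. By continuity, on every sufficiently small closed ball $B\subset U$ around $y_0$,
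\begin{equation}\label{eq:ball}
\Rey(\tilde z+s\hat z)>0\ \text{ for }|s|\leq s_0,\qquad c_0\tr\Rey(\tilde z)\leq2s_0.
\end{equation}

We localize a wave in the direction $\hat z$ to $B$. Take $\chi\in C_c^\infty(B,[0,1])$ with $\int\chi\geq|B|/2$, and set
\[
\vartheta=k(b\cdot x-\beta t),\qquad\psi=k^{-3}s_0\chi\cos\vartheta,\qquad v=(b\cdot\nabla\psi)a-(a\cdot\nabla\psi)b.
\]
Since $\diverg v=0$, the field
\[
\zeta_k=\big(0,\ \Delta v,\ -\partial_t(\nabla v+\nabla v^{\mathrm t})\big)
\]
satisfies $\A\zeta_k=0$, and its matrix part is trace-free. Letting all three derivatives fall on the cosine, we find $\zeta_k=s_0\chi\sin\vartheta\,\hat z+O(1/k)$. By \eqref{eq:ball} and compactness, $\tilde z+\zeta_k\in X$ for large $k$. Moreover $\zeta_k\rightharpoonup0$, and
\[
\lim_{k\to\infty}\int_B|\Delta v|\dd y=\frac2\pi s_0\int_B\chi\dd y\geq\frac{c_0}{2\pi}\int_B\tr\Rey(\tilde z)\dd y.
\]
By Vitali's covering theorem, finitely many disjoint balls of this kind carry half of the integral $J(\tilde z)$. Adding all their waves to $\tilde z$ and using the Cauchy--Schwarz inequality proves the claim.

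\medskip
Starting from $z^0=z$, we use the claim to choose $z^{i+1}\in X$ with
\[
\|m^{i+1}-m^i\|\geq cJ(z^i),\qquad|(m^{i+1}-m^i,m^l)|\leq2^{-i-2}J(z)\quad\text{for all }l\leq i.
\]
For $l<i$ this gives
\begin{equation}\label{eq:cauchy}
\|m^i-m^l\|^2=\|m^i\|^2-\|m^l\|^2-2(m^i-m^l,m^l)\leq J(z^l)-J(z^i)+2^{-l}J(z).
\end{equation}
Taking $i=l+1$ and summing, we get $c^2\sum_lJ(z^l)^2\leq3J(z)$, so $J(z^l)\to0$. By \eqref{eq:cauchy}, $(m^l)$ converges in $L^2$ to some $m'$ with $\|m'-m\|^2\leq2J(z)$. Since $\Rey(z^l)>0$ and $J(z^l)\to0$, we also have $\Rey(z^l)\to0$ in $L^1$. Thus $z^l\to\Theta(\rho,m')$ in $L^1$. The uniform bound and the identities $\A z^l=0$ and $\tr S^l=\tr S$ pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:one} and \ref{theo:two}]
Take $z_j=(\rho_j,m_j,S_j)$ from Proposition \ref{prop:sub}, with $j$ so large that $\rho_j\geq\eta/2$. We modify $S_j$ twice by adding a function of time multiplied by $I$. This preserves $\A z_j=0$.

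First, $\Rey$ is uniformly continuous near $K$. So adding $\delta_jI$ for suitable constants $\delta_j\to0$ makes $\Rey(z_j)$ positive definite everywhere. Let $\E_j$ be the maximum of $\E[z_j]$ after this change. Then $\limsup_j\E_j\leq\bar\E$.

Secondly, we add $\frac2d\chi_j(t)\big(\E_j-\E[z_j](t)\big)I\geq0$, where $\chi_j$ is smooth with values in $[0,1]$, equals $1$ for $t\leq\sigma_j$, and vanishes for $t\geq2\sigma_j$. The new fields satisfy
\begin{equation}\label{eq:plateau}
\E[z_j]=\E_j\ \text{ on }[0,\sigma_j],\qquad\E[z_j]\leq\E_j\ \text{ on }[0,T+\sigma_j].
\end{equation}
Both changes are uniformly bounded and tend to zero in $L^1$, so $(z_j)$ still generates $\tilde\nu$. Since $\Rey=0$ on $\supp\tilde\nu_y$, the integral of $\tr\Rey(z_j)$ over $(0,T+\sigma_j)\times\T^d$ tends to zero.

Proposition \ref{prop:ci} now yields distributional solutions $(\rho_j,m_j')$ of \eqref{eq:euler} on $(0,T+\sigma_j)\times\T^d$ with $\|m_j'-m_j\|_{L^2}\to0$. Hence they generate $\nu$. They are uniformly bounded because $2e(\rho_j,m_j')=\tr S_j$ almost everywhere.

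Choose $\tau_j\in(0,\sigma_j)$ such that this identity holds at $t=\tau_j$ for a.e.~$x$, and such that $\tau_j$ is a Lebesgue point of $t\mapsto m_j'(t,\cdot)\in L^2(\T^d)$. Almost every time has both properties. Set
\[
u_j(t,x)=(\rho_j,m_j')(t+\tau_j,x),\qquad u_j^0=(\rho_j,m_j')(\tau_j,\cdot).
\]
Multiplying the test functions in \eqref{eq:weak} by $\min(t/h,1)$ and letting $h\to0$, we see that $u_j$ is a weak solution on $\Omega$ with data $u_j^0$. By \eqref{eq:plateau} it is admissible, with initial energy $\E_j$. The sequence $(u_j)$ generates $\nu$ because $\tau_j\to0$. The first part of Lemma \ref{lem:data} completes the proof of Theorem \ref{theo:one}.

If $\nu$ is admissible, then $\limsup_j\E_j\leq\bar\E\leq\int_{\T^d}e(\rho_0,m_0)\dd x$. So $u_j^0\to(\rho_0,m_0)$ in $L^2$ by the second part of Lemma \ref{lem:data}. As $\gamma\leq2$, a subsequence satisfies the bounds of Theorem \ref{theo:two}.
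\end{proof}

\section{Necessary Conditions}\label{sect:necessary}

The $\A$\textit{-quasiconvex envelope} $Q_\A f(z)$ of \cite{FM99} is the infimum of $\int_{\T^n}f(z+\zeta)$ over all $\zeta\in C^\infty(\T^n,V)$ with mean zero and $\A\zeta=0$. Suppose that $\nu$ is generated by weak solutions as in the conclusion of Theorem \ref{theo:one}. By \cite[Theorem 7.1]{GW23}, which builds on \cite{CFKW17,FM99}, it then has the following properties:
\begin{itemize}
\item Almost all $\nu_y$ are supported in one compact subset of $(0,\infty)\times\R^d$.
\item $\langle\tilde\nu_y,f\rangle\geq Q_\A f(\bar z(y))$ for a.e.~$y\in\Omega$ and all Lipschitz functions $f$.
\end{itemize}
Their sufficiency was left open in \cite{GW23}, because a bound on $\B w$ gives no $L^\infty$ bound on $D^2w$. A different kernel in Lemma \ref{lem:truncation} avoids this difficulty. For an $L^\infty$ truncation of such fields without a prescribed convex set, see \cite{BGS23}.

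\begin{theo}\label{theo:three}
Theorems \ref{theo:one} and \ref{theo:two} remain true if the three conditions listed in Theorem \ref{theo:one} are replaced by these two properties.
\end{theo}

\begin{proof}
Identify $z$ with the symmetric $(n\times n)$-matrix $\left(\begin{smallmatrix}\rho&m^{\mathrm t}\\m&S\end{smallmatrix}\right)$, so that $\A$ is the space-time divergence. We use the classical potential $(\B w)_{ij}=\sum_{k,l}\partial_k\partial_lw_{ikjl}$, acting on tensors with $w_{ikjl}=-w_{kijl}=w_{jlik}$. It takes symmetric values and satisfies $\A\B=0$. Each competitor $\zeta$ for $Q_\A$ equals $\B w$ with
\[
w_{ikjl}=\Delta_y^{-2}\big(\partial_k\partial_l\zeta_{ij}-\partial_i\partial_l\zeta_{kj}-\partial_k\partial_j\zeta_{il}+\partial_i\partial_j\zeta_{kl}\big),
\]
where $\Delta_y$ is the Laplacian on $\T^n$. Thus $\hat w(q)=P(q)\hat\zeta(q)$ for $q\neq0$, with $P$ smooth away from $0$ and homogeneous of degree $-2$.

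The constant $R$ was used only to obtain \eqref{eq:K}, which now follows from the first property, and to obtain the first inequality in \eqref{eq:key}. So it suffices to achieve that inequality for the above potentials $w$, with $\delta$ independent of $w$ and $h$. We keep $K$, $g$, $F$ and $s(y)$ as in the proof of Lemma \ref{lem:truncation}.

We have $|\zeta|\leq\diam K+g$. Summing \eqref{eq:means} over dyadic annuli therefore gives, for every Schwartz kernel $\Psi$,
\begin{equation}\label{eq:schwartz}
|(\Psi_{s(y)}*\zeta)(y)|\leq\|\Psi\|_{L^1}\diam K+C_\Psi\delta.
\end{equation}
Let $\psi$ be a real Schwartz function with $\hat\psi=1$ near $0$, and put $\kappa=\phi+\psi-\psi*\phi$. Then $\hat\kappa=1$ near $0$. Replacing $\psi$ by $\psi_r$ with $r$ large, we may assume $\|\kappa-\phi\|_{L^1}\diam K\leq\eps/4$. Define $W(y,s)=(\kappa_s*w)(y)$ and $\tilde w(y)=W(y,s(y))$. By the chain rule and \eqref{eq:radius}, at $s=s(y)$,
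\[
|\B\tilde w-\kappa_s*\zeta|\leq C\delta\big(s^{-1}|\partial_sW|+|D_y\partial_sW|+|\partial_s^2W|\big).
\]
The Fourier coefficients of $\partial_sW(\cdot,s)$ are $s\,\omega(sq)\hat\zeta(q)$, where $\omega(\xi)=(\xi\cdot D\hat\kappa(\xi))P(\xi)$. This is a Schwartz function, since $D\hat\kappa$ vanishes near $0$. Hence each of $s^{-1}\partial_sW$, $D_y\partial_sW$ and $\partial_s^2W$ has the form $\Psi_s*\zeta$ with a Schwartz kernel depending only on $\kappa$. Applying \eqref{eq:schwartz} to these kernels and to $\kappa-\phi$, we obtain
\[
|\B\tilde w(y)-(\phi_{s(y)}*\zeta)(y)|\leq\frac\eps4+C_{K,\kappa}\,\delta.
\]
For small $\delta$ this is the required inequality.
\end{proof}

\end{document}
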